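\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{hypothesis}[thm]{Hypothesis}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\Ent}{\mathbf H}
\newcommand{\one}{\mathbf 1}
\newcommand{\vv}{\mathrm v}
\newcommand{\dd}{\mathrm d}

\title{Sharp concentration inequalities for fractional Stochastic Differential Equations with confining drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Gaussian concentration inequalities, of optimal order in the time horizon, for measurable functionals of an elliptic SDE driven by a fractional Brownian motion. The noise is either additive, with $H\in(0,1)$, or multiplicative, with $H\in(1/4,1)$. No contractivity is assumed: the drift only has to point inwards at infinity, with a strength of order at least $|y|^\kappa$. We find the exact growth allowed for the functionals in terms of $\kappa$ and $H$, and we apply the result to discrete and continuous-time occupation measures.
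\end{abstract}

\section{Introduction}

Let $B$ be a $d$-dimensional fractional Brownian motion (fBm) with Hurst parameter $H\in(0,1)$. This article deals with the $\R^d$-valued Stochastic Differential Equation (SDE)
\begin{equation}\label{sde}
Y_t=x+\int_0^tb(Y_u)\,\dd u+\int_0^t\sigma(Y_u)\,\dd B_u
\end{equation}
and with the fluctuations of functionals of $Y$ over long time intervals. Such questions are conveniently phrased through transportation inequalities. For two probability measures on a metric space, let $\mathcal W_1(\nu,\mu)$ be the least expected distance among their couplings, and let $\Ent(\nu|\mu)$ be the relative entropy. One writes $\mu\in T_1(C)$ if
$$\mathcal W_1(\nu,\mu)\leq\sqrt{2C\,\Ent(\nu|\mu)}\quad\text{for all }\nu.$$
By the works of K.~Marton \cite{Mar}, M.~Talagrand \cite{Tal}, and S.~Bobkov and F.~G\"otze \cite{BG}, this amounts to a Gaussian bound on the Laplace transform of Lipschitz functions.

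For contractive diffusions, long-time inequalities of this kind are due to H.~Djellout, A.~Guillin and L.~Wu \cite{DGW}. B.~Saussereau \cite{Sau} obtained fractional analogues for $H>1/2$, and S.~Riedel \cite{Rie} treated Gaussian noises on a fixed interval. Our starting point is the theorem of M.~Varvenne \cite{Var}. It states that, if $\sigma$ is constant and $b$ is Lipschitz and strictly contractive, then the law of $(Y_{k\Delta})_{k\leq n}$ belongs to $T_1(Cn^{2H\vee1})$ for the $L^1$ metric, and similarly in continuous time. The stationary regime was covered in \cite{BKPV} under the same contractivity. C.~Amorino, E.~Nualart, F.~Panloup and J.~Sieber \cite{ANPS} obtained variance and concentration bounds for bounded observables. They assume that the noise is additive and that the drift is contractive outside a ball, with a small enough expansion rate inside, and their variance bound loses a factor $T^\varepsilon$ when $H>1/2$. For multiplicative noise in dimension $d\geq2$ and $H\neq1/2$, ergodicity has been studied (see \cite{DPT}, which builds on \cite{Hai}), but we know of no long-time Gaussian concentration.

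The Markovian theory suggests that much more should be true: J.~Dedecker and S.~Gou\"ezel \cite{DG} proved that every geometrically ergodic chain satisfies a bounded difference inequality. We establish a fractional counterpart, which also allows unbounded functionals. Assume that $\sigma$ is invertible and that $b$ points inwards at infinity with strength $|y|^\kappa$, $\kappa\leq1$. Put $\varsigma=(H+\frac12)\wedge1$ and
$$r=1-(1-\kappa)\varsigma\quad\text{(additive noise)},\qquad r=\kappa\varsigma\quad\text{(multiplicative noise, }\kappa>0).$$
If $r\geq0$, we show that
$$\E\big[\exp\big(\lambda(F(Y)-\E[F(Y)])\big)\big]\leq\exp\big(C\lambda^2n^{2H\vee1}\big)$$
for every \emph{measurable} $F$ whose dependence on each of $n$ pieces of the path grows at most like $|y|^r$. We also show that $r$ cannot be increased in either case. When $r=1$, this gives the inequalities of \cite{Var} without contractivity, for instance for double-well drifts, and for multiplicative noise if $H\geq1/2$.

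The martingale decomposition of \cite{DGW,Var} is not used here. We prove that the fractional noise itself satisfies a transport inequality for the Hamming-type cost of Marton and P.-M.~Samson \cite{Mar,Sam}. We then transfer it to $Y$ by a splitting in the manner of E.~Nummelin \cite{Num}. A transfer of concentration from independent variables through finitary codings appears in \cite{CGT}.

Section \ref{s:main} contains the statements and Section \ref{s:sketch} the plan of the proof. The proof occupies Sections \ref{s:noise} to \ref{s:proof}, and optimality is shown in Section \ref{s:opt}. Two estimates on the fBm are postponed to the appendices.

\section{Setting and main results}\label{s:main}

\subsection{Notations}

Fix $\Delta>0$ and set $t_k=k\Delta$. For a continuous path $y:[0,t_n]\to\R^d$, we write $y^k$ for its restriction to $[t_{k-1},t_k]$ and $\|y^k\|$ for the uniform norm of $y^k$. For $c\in\R_+^n$ and $r\geq0$, let
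$$d_{c,r}(y,y'):=\sum_{k=1}^nc_k\,\one_{\{y^k\neq y'^k\}}\big(1+\|y^k\|^r+\|y'^k\|^r\big).$$
A function which is Lipschitz for $d_{c,r}$ need not be continuous.

Let $\Gamma$ be the covariance function of the unit increments of a real fBm with parameter $H\vee\frac12$. Thus $\Gamma=\one_{\{0\}}$ if $H\leq1/2$, and $\Gamma(k)\asymp(1+|k|)^{2H-2}$ otherwise. We set
$$\|c\|_H^2:=\sum_{j,k}\Gamma(j-k)c_jc_k,\qquad\varsigma:=\Big(H+\frac12\Big)\wedge1 .$$
On nonnegative sequences, $\|\cdot\|_H$ is monotone, subadditive and shift-invariant, and it dominates the $\ell^2$ norm. For $\one=(1,\dots,1)\in\R^n$, we have $\|\one\|_H^2=n^{2H\vee1}$.

\subsection{Assumptions and general result}

\begin{hypothesis}\label{hyp}
The drift $b$ is locally Lipschitz, and there are $\kappa\leq1$, $\alpha\in(0,1]$ and $R_0\geq1$ such that
\begin{equation}\label{conf}
\langle b(y),y\rangle\leq-\alpha|y|\big(|y|^\kappa+|b(y)|\big)\quad\text{for }|y|\geq R_0 .
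\end{equation}
Moreover, one of the following holds.
\begin{itemize}
\item[\textbf{(A)}] $H\in(0,1)$, $\sigma$ is a constant invertible matrix and $\kappa\geq1-1/\varsigma$. We then set $r:=1-(1-\kappa)\varsigma$.
\item[\textbf{(M)}] $H\in(1/4,1)$, $\sigma$ is smooth and bounded with all its derivatives, $\sigma(y)$ is an invertible $d\times d$ matrix for every $y$, and $\kappa>0$. We then set $r:=\kappa\varsigma$.
\end{itemize}
\end{hypothesis}

\begin{rem}
$\rhd$ For a drift of linear growth, \eqref{conf} with $\kappa=1$ only means that $\langle b(y),y\rangle\leq C-\alpha'|y|^2$ for some $\alpha'>0$. The drifts of \cite{Var} satisfy it, and so does $b(y)=y-|y|^2y$.\\
$\rhd$ Under (A) with $H<1/2$, negative values of $\kappa$ are allowed, so the drift may vanish at infinity.\\
$\rhd$ Under (M), \eqref{sde} is a Young equation if $H>1/2$, a Stratonovich equation if $H=1/2$, and a rough equation if $H<1/2$.
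\end{rem}

We begin with the bound on exponential moments.

\begin{propo}\label{p:main}
Assume Hypothesis \ref{hyp}. There is $C=C(H,\Delta,b,\sigma,x)>0$ such that, for all $n\geq1$, all $c\in\R_+^n$, all Borel functions $F$ with $|F(y)-F(y')|\leq d_{c,r}(y,y')$ and all $\lambda\in\R$,
\begin{equation}\label{laplace}
\E\big[\exp\big(\lambda(F(Y)-\E[F(Y)])\big)\big]\leq\exp\big(C\lambda^2\|c\|_H^2\big).
\end{equation}
\end{propo}

\begin{thm}\label{t:main}
Assume Hypothesis \ref{hyp}.
\begin{itemize}
\item[(i)] With $F$ and $C$ as above, for all $z\geq0$,
$$\PP\big(F(Y)-\E[F(Y)]>z\big)\leq\exp\Big(-\frac{z^2}{4C\|c\|_H^2}\Big).$$
\item[(ii)] Suppose that $\kappa=1$, and that (A) holds or $H\geq1/2$. There is $C'>0$ such that, for all $n,T\geq1$, the law of $(Y_{t_k})_{1\leq k\leq n}$ belongs to $T_1(C'n^{2H\vee1})$ for the metric $\sum_k|y_k-y'_k|$, and the law of $(Y_t)_{t\leq T}$ belongs to $T_1(C'T^{2H\vee1})$ for the metric $\int_0^T|y_t-y'_t|\dd t$.
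\end{itemize}
\end{thm}

\begin{proof}
Item (i) is the Chernoff bound. In (ii) we have $r=1$. The two metrics are at most $d_{\one,1}$ and $\Delta d_{\one,1}$ respectively, with $n=\lceil T/\Delta\rceil$ for the second, and we conclude by \cite{BG}.
\end{proof}

Both $\|c\|_H$ and $r$ are optimal. Call $r'\geq0$ \emph{admissible} for an equation if Proposition \ref{p:main} holds for it with $r'$ in place of $r$. Let $b_\kappa(u):=-u(1+u^2)^{(\kappa-1)/2}$, which satisfies \eqref{conf} on $\R$.

\begin{thm}\label{t:opt}
Let $x=0$ and $\Delta=1$.
\begin{itemize}
\item[(i)] Let $d=1$, $b=b_1$ and $\sigma=1$. For every $n$ and $c$, there is a linear $F$, $1$-Lipschitz for $d_{c,1}$, such that $\mathrm{Var}\,F(Y)\geq\|c\|_H^2/C_H$.
\item[(ii)] Let $H\in(0,1)$, $\kappa\leq1$, $d=1$, $b=b_\kappa$ and $\sigma=1$. No $r'>1-(1-\kappa)\varsigma$ is admissible. In particular, if $\kappa<1-1/\varsigma$, then \eqref{laplace} fails even for bounded differences.
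\item[(iii)] Let $H\in(1/4,1/2)$ and $\kappa\in(0,1]$. There is an equation on $\R^2$ satisfying \eqref{conf} and (M) for which no $r'>\kappa\varsigma$ is admissible.
\end{itemize}
\end{thm}

\begin{rem}
$\rhd$ For $H\geq1/2$, both formulas give $r=\kappa$, so (ii) also settles (M). For $H<1/2$ and $\kappa=1$, item (iii) agrees with the non-Gaussian tails found in \cite{BGW}.\\
$\rhd$ Unlike \cite{Var}, we need an invertible $\sigma$. Some non-degeneracy is unavoidable without contractivity. Indeed, start $\dd U=-U\dd t+\dd B$, $\dd V=(2\tanh V-V+\frac14\sin U)\dd t$ from the origin. Then $V$ is symmetric and is trapped in $[1,\infty)$ with positive probability, so $\sum_{k\leq n}V_k$ has a variance of order $n^2$.\\
$\rhd$ Our constant is not explicit and depends on $x$. We do not treat multiplicative noise with $\kappa\leq0$.
\end{rem}

\subsection{Long time concentration of occupation measures}

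\begin{thm}
Assume Hypothesis \ref{hyp}. There is $C>0$ with the following property. Let $\mathcal F$ be a countable family of Borel functions such that $|f(y)|\leq1+|y|^r$. For $n,T\geq1$, set
$$\Sigma_n=\sup_{f\in\mathcal F}\frac1n\sum_{k=1}^n\big(f(Y_{t_k})-\E[f(Y_{t_k})]\big),\qquad\tilde\Sigma_T=\sup_{f\in\mathcal F}\frac1T\int_0^T\big(f(Y_t)-\E[f(Y_t)]\big)\dd t .$$
Then, for all $z\geq0$,
$$\PP(\Sigma_n-\E[\Sigma_n]>z)\leq e^{-z^2n^{2-(2H\vee1)}/C},\qquad\PP(\tilde\Sigma_T-\E[\tilde\Sigma_T]>z)\leq e^{-z^2T^{2-(2H\vee1)}/C}.$$
\end{thm}

\begin{proof}
Apply Theorem \ref{t:main} (i) with $c_k=2/n$, and then with $c_k=2\Delta/T$ for $k\leq\lceil T/\Delta\rceil$.
\end{proof}

For a single function $f$, the two expectations vanish. Indicator functions are always allowed.

\section{Sketch of proof}\label{s:sketch}

By self-similarity, we may take $\Delta=1$, at the price of changing $\alpha$. Constants $C$ vary from line to line and never depend on $n$, $c$ or $F$.

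Let $E$ be the space of continuous paths $[0,1]\to\R^d$ starting at $0$. Let $\gamma$ be the law of the fBm on $E$ and $\HH$ its Cameron--Martin space, which contains the smooth elements of $E$. We put $\ell(t)=t$ and $J_k=[k-1,k]$, and call $v\in\HH$ a \emph{bridge} if $v(1)=0$. A path on $[0,n]$ is identified with its $n$ blocks of increments. Thus $B$ becomes $\xi=(\xi_k)_{k\leq n}\in E^n$, where $\xi_k=B_{k-1+\cdot}-B_{k-1}$. Its Cameron--Martin space is $\HH_n$. For a step function $\phi$, we write $\vv(\phi)=\mathrm{Var}\int\phi\cdot\dd B$, so that $\|h\|_{\HH_n}=\sup\{\int\phi\cdot\dd h:\vv(\phi)\leq1\}$.

We shall represent $Y$ as a function of a vector $\omega=(\omega_1,\dots,\omega_n)$, made of the noise and of some auxiliary variables. Section \ref{s:noise} shows that the law $\mu$ of $\omega$ can be coupled with any law of small entropy by changing few coordinates. Sections \ref{s:exc} and \ref{s:reg} show that the effect of such a change disappears after a short random time. The conclusion then comes from the first part of the following lemma.

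\begin{lem}\label{l:dual}
(i) Let $G\in L^1(\mu)$. If $|\nu(G)-\mu(G)|\leq K\sqrt{\Ent(\nu|\mu)}$ for all $\nu$ with bounded density, then $\mu(e^{\lambda(G-\mu(G))})\leq e^{K^2\lambda^2/4}$ for all $\lambda\in\R$.\\
(ii) Let $X_k,S\geq0$ be square integrable random variables such that $\sum_kc_kX_k\leq\|c\|_HS$ for all $c\in\R_+^n$. Then $\sum_kc_k\|X_k\|_{L^2}\leq\|c\|_H\|S\|_{L^2}$.
\end{lem}

\begin{proof}
Item (i) follows from the formula $\log\mu(e^G)=\sup_\nu\{\nu(G)-\Ent(\nu|\mu)\}$. For (ii), apply the assumption to $c'_k=c_kX_k/\|X_k\|_{L^2}$ (with $0/0=0$) and take expectations. Since $\Gamma\geq0$, we have $\E\|c'\|_H^2\leq\|c\|_H^2$.
\end{proof}

We use three classical facts on a centered Gaussian measure $\gamma_0$ with Cameron--Martin norm $\|\cdot\|_0$.
\begin{itemize}
\item[(G1)] The translate of $\gamma_0$ by $h$ has relative entropy $\|h\|_0^2/2$. If $S$ is a symmetric set, then $\gamma_0(S+h)\geq e^{-\|h\|_0^2/2}\gamma_0(S)$ \cite{Bog}.
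\item[(G2)] If $\Ent(\nu|\gamma_0)<\infty$, there is a random pair $(X,h)$ with $X\sim\gamma_0$, $X+h\sim\nu$ and $\E\|h\|_0^2\leq2\Ent(\nu|\gamma_0)$ \cite{Tal,FU}.
\item[(G3)] A Borel set invariant under the rational span of an orthonormal basis of the Cameron--Martin space has measure $0$ or $1$ \cite[Section 2.5]{Bog}.
\end{itemize}

\section{Coupling of the noise}\label{s:noise}

Let $\mathcal X$ be a Polish space. We say that a coupling $(X,X')$ of two laws on $\mathcal X^n$ has \emph{size} $a\in\R_+^n$ if, for every $k$,
$$\big\|\PP(X_k\neq X'_k\,|\,X)\big\|_{L^2}\leq a_k\quad\text{and}\quad\big\|\PP(X_k\neq X'_k\,|\,X')\big\|_{L^2}\leq a_k .$$

\begin{propo}\label{p:noise}
Let $\mathcal V$ be a finite-dimensional space of bridges. Let $\mathfrak m$ be the centered Gaussian law on $(\mathcal V,\|\cdot\|_\HH)$ with covariance $\varepsilon_0^2\mathrm{Id}$, where $\varepsilon_0=\varepsilon_0(H)>0$ is small. For every $n$, there is a random vector $\omega=(e_k,g_k,u_k)_{k\leq n}$, with law $\mu$, such that:
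\begin{itemize}
\item[(i)] $e$, $g$ and $u$ are independent, the $g_k$ are i.i.d.\ with law $\mathfrak m$, the $u_k$ are i.i.d.\ uniform on $[0,1]$, and $\xi:=e+g$ is a fBm on $[0,n]$;
\item[(ii)] every $\nu$ with $\Ent(\nu|\mu)<\infty$ has a coupling with $\mu$ whose size satisfies
$$\sum_kc_ka_k\leq C_{H,d}\|c\|_H\sqrt{\Ent(\nu|\mu)}\quad\text{for all }c\in\R_+^n .$$
\end{itemize}
\end{propo}

Set $\varepsilon:=\frac12(1-H\vee\frac12)$. Let $G(\omega)$ depend on at most $m$ consecutive coordinates, and vary by at most $2m^\varepsilon$ when one of them is changed. By (ii) and Lemma \ref{l:dual},
\begin{equation}\label{bd}
\mu\big(|G-\mu(G)|\geq\delta m\big)\leq2\exp(-\delta^2m^{2\varepsilon}/C)\quad\text{for all }\delta>0 .
\end{equation}
Taking $\mathcal V=\{0\}$, we see that \eqref{bd} holds in particular for functions of $\xi$.

\subsection{Elementary couplings}

\begin{lem}\label{l:size}
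(i) If $(P,P')$ has a coupling of size $a$ and $(P',P'')$ has one of size $a'$, then $(P,P'')$ has one of size $a+a'$.\\
(ii) If $P$ and $P'$ have the same marginal outside $I\subset\{1,\dots,n\}$, they have a coupling of size $2\sqrt{\Ent(P|P')}\,\one_I$.
\end{lem}

\begin{proof}
(i) Take $X$ and $X''$ conditionally independent given $X'$. Then
$$\PP(X_k\neq X''_k|X)\leq\PP(X_k\neq X'_k|X)+\E\big[\PP(X'_k\neq X''_k|X')\,\big|\,X\big],$$
and we use Jensen's inequality. The other conditioning is symmetric.

(ii) Put the mass $P\wedge P'$ on the diagonal. The two remainders have the same marginal outside $I$, so they can be coupled to agree there. If $f,f'$ are densities of $P,P'$, then $\PP(X\neq X'|X)\leq(1-f'/f)_+(X)$, and
$$\int f\,(1-f'/f)_+^2\leq4\int(\sqrt f-\sqrt{f'})^2\leq4\Ent(P|P').$$
The middle term is symmetric in $f$ and $f'$, so the other conditioning obeys the same bound.
\end{proof}

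\subsection{A local component of the fractional noise}

Let $\tau=\frac12-H$ if $H<1/2$, and $\tau=\frac14$ otherwise. Fix an integer $A\geq3$ with $A^{2\tau}<A-1$. Let $\mathcal D_l$ be the partition of $\N^*$ into consecutive intervals of $A^l$ integers. For a step function $\phi$, write $\phi_k=\phi\one_{J_k}$, $m_k=\int\phi_k$ and $\phi_k^\circ=\phi_k-m_k\one_{J_k}$, and let $\bar m_I$ be the average of $m$ on $I$. The next lemma is proved in Appendix \ref{a:var}.

\begin{lem}\label{l:var}
We have $\vv(\phi)\leq C\|(\vv(\phi_k)^{1/2})_k\|_H^2$ and
\begin{equation}\label{lower}
\sum_k\vv(\phi_k^\circ)+\sum_{l\geq1}A^{-2\tau l}\sum_{I\in\mathcal D_l}\sum_{k\in I}|m_k-\bar m_I|^2\leq C\vv(\phi).
\end{equation}
\end{lem}

Choose $\phi_k$ with $\vv(\phi_k)=c_k^2$ which almost attains the norm of $h_k$. The first inequality then gives
\begin{equation}\label{cm}
\sum_kc_k\|h_k\|_\HH\leq C\|c\|_H\|h\|_{\HH_n}.
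\end{equation}

We now build a Gaussian process out of independent variables, each of which acts on a bounded number of blocks. When $H<1/2$, it cannot have independent blocks, because the spectral density of the noise vanishes at the origin. We use instead a sparse graph carrying flows of finite energy to infinity, as in the transience criterion of T.~Lyons \cite{Lyo}.

Identify $k\in\N^*$ with the digits of $k-1$ in base $A$, ranked from $0$. Let $S_{-1}=\N^*$ and, for $l\geq0$, let $S_l$ be the set of indices whose first zero digit has rank $l$. Define Markov kernels $P_l$ from $S_{l-1}$ to $S_l$ as follows. The kernel $P_0$ sets the digit of rank $0$ to zero. For $l\geq1$, $P_l$ replaces the digit of rank $l-1$ by a uniform nonzero digit and sets the digit of rank $l$ to zero. For $i\in S_{l-1}$, put
$$\mathfrak d_{l,i}:=\delta_i-P_l(i,\cdot).$$
This vector has zero sum and at most $A$ nonzero entries. These are bounded by $1$ and lie in a single interval of $\mathcal D_{l+1}$. As the sets $S_l$, $l\geq0$, are disjoint, each $k$ belongs to at most $A+2$ of the supports.

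Take independent standard Gaussian vectors $\theta_{l,i}$ of $\R^d$ and independent copies $B_k^\circ$ of $(B_t-tB_1)_{t\leq1}$. Define $Z\in E^n$ by
$$Z_k:=\varepsilon_0\Big(B_k^\circ+\ell\sum_{l\geq0}\sum_{i\in S_{l-1}}A^{-\tau l}\,\mathfrak d_{l,i}(k)\,\theta_{l,i}\Big).$$

\begin{lem}\label{l:Z}
(i) If $\varepsilon_0$ is small, then $\mathrm{Var}\int\phi\cdot\dd Z+\mathrm{Var}\int\phi\cdot\dd g\leq\vv(\phi)$ for all $\phi$.\\
(ii) Let $\iota_kv\in E^n$ be equal to $v\in\HH$ at $k$ and to $0$ elsewhere. Its Cameron--Martin norm for $Z$ is at most $C\|v\|_\HH$.
\end{lem}

\begin{proof}
(i) We have $\mathrm{Var}\int\phi_k\cdot\dd B_k^\circ=\vv(\phi_k^\circ)$. Since $\mathcal V$ consists of bridges, $\mathrm{Var}\int\phi_k\cdot\dd g_k\leq\varepsilon_0^2\vv(\phi_k^\circ)$. The properties of $\mathfrak d_{l,i}$ give
$$\sum_i\Big|\sum_k\mathfrak d_{l,i}(k)m_k\Big|^2\leq C\sum_{I\in\mathcal D_{l+1}}\sum_{k\in I}|m_k-\bar m_I|^2 .$$
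We conclude by \eqref{lower}.

(ii) The bridge $v-v(1)\ell$ is obtained by translating $B_k^\circ$, at a cost at most $C\|v\|_\HH$. Next, let $\pi_{-1}=\delta_k$ and $\pi_l=\pi_{l-1}P_l$. For $l\geq0$, $\pi_l$ is uniform on $(A-1)^l$ points. Hence, pointwise,
$$\delta_k=\sum_{l\geq0}(\pi_{l-1}-\pi_l)=\sum_{l,i}\pi_{l-1}(i)\,\mathfrak d_{l,i}.$$
So $\iota_k(v(1)\ell)$ is obtained by translating each $\theta_{l,i}$ by $\varepsilon_0^{-1}A^{\tau l}\pi_{l-1}(i)v(1)$. The squared norm of this translation is $\varepsilon_0^{-2}|v(1)|^2\big(1+\sum_{l\geq1}A^{2\tau l}(A-1)^{1-l}\big)\leq C\|v\|_\HH^2$.
\end{proof}

\subsection{Proof of Proposition \ref{p:noise}}

By Lemma \ref{l:Z} (i), there is an independent centered Gaussian process $e^0$ such that $e^0+Z+g$ is a fBm. It is continuous by Kolmogorov's criterion, and its Cameron--Martin norm dominates $\|\cdot\|_{\HH_n}$. Set $e=e^0+Z$. This proves (i).

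The vector $\omega$ is a function of $e^0$ and of finitely many independent variables $V_1,\dots,V_N$, namely the triples $(B_k^\circ,g_k,u_k)$ and the relevant $\theta_{l,i}$. Each $V_i$ acts on a set $I_i$ of at most $A$ coordinates, and each coordinate belongs to at most $A+3$ of these sets.

Lift $\nu$ to a law $\hat\nu$ of $(e^0,V)$ by means of the density $\frac{\dd\nu}{\dd\mu}(\omega)$. Let $\hat\nu_i$ be obtained from $\hat\nu$ by replacing $V_{i+1},\dots,V_N$ with independent samples of their original laws. Put $\mathbf h_i=\Ent(\hat\nu_i|\hat\nu_{i-1})$ for $i\geq1$, and let $\mathbf h_0$ be the relative entropy of the $e^0$-marginal of $\hat\nu$. The chain rule gives $\sum_{i\geq0}\mathbf h_i=\Ent(\nu|\mu)$. The laws of $\omega$ under $\hat\nu_i$ and $\hat\nu_{i-1}$ agree outside $I_i$, so they have a coupling of size $2\sqrt{\mathbf h_i}\one_{I_i}$.

By (G2), the law of $\omega$ under $\hat\nu_0$ is that of $(e^0+h+Z,g,u)$, where $(e^0,h)$ is independent of $V$ and $\E\|h\|_{\HH_n}^2\leq2\mathbf h_0$. We remove the blocks of $h$ one at a time. Removing $h_k$ does not change the marginal outside $k$. By (G1), Lemma \ref{l:Z} (ii) and the convexity of entropy, the two successive laws have relative entropy at most $C\E\|h_k\|_\HH^2$.

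Altogether, Lemma \ref{l:size} yields a coupling of $\nu$ and $\mu$ of size
$$a_k=2\sum_{i:\,k\in I_i}\sqrt{\mathbf h_i}+C\big(\E\|h_k\|_\HH^2\big)^{1/2}.$$
In $\sum_kc_ka_k$, the first term is bounded by the Cauchy--Schwarz inequality, and the second by \eqref{cm} and Lemma \ref{l:dual} (ii). \qed

\section{Control of the excursions}\label{s:exc}

To treat both cases together, we set
$$(s,q)=(\varsigma,1)\ \text{under (A)},\qquad(s,q)=(1,1/\varsigma)\ \text{under (M)},\qquad\beta:=1-(1-\kappa)s .$$
Then $\beta\in[0,1]$ and $r=\beta/q$. The constants $C_0,\delta_0,\rho_0,R$ of this section depend only on $\alpha,\kappa,R_0,\sigma,H,d$.

\subsection{The solution map}

Under (A), we put $\Omega_0=E$, $\mathcal N(w)=\sup|w|$ and $\psi_{u,t}(z)=z+\sigma(w_t-w_u)$.

Under (M), fix $p\in(1/H,4)$ with $1/p+1/q>1$. Let $\Omega_0$ be the set of $w\in E$ whose dyadic piecewise linear approximations converge to a $p$-rough path $\mathbf w$, and let $\mathcal N(w)=\|\mathbf w\|_{p\text{-var}}$. We use the following results of \cite[Chapters 9--11 and 15]{FV}. The embedding with the exact exponent $q$ is from \cite{FGGR}.
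\begin{itemize}
\item We have $\gamma(\Omega_0)=1$. The variable $\mathcal N$ has all its moments, and $\gamma(\mathcal N\leq\delta)>0$ for all $\delta>0$.
\item For $h\in\HH$, we have $\|h\|_{q\text{-var}}\leq C\|h\|_\HH$ and $\Omega_0+h=\Omega_0$. The lift of $w+h$ is the translate $T_h\mathbf w$. It is Lipschitz in $(\mathbf w,h)$ on bounded sets, and $\|T_h\mathbf w\|_{p\text{-var}}\leq C(\|\mathbf w\|_{p\text{-var}}+\|h\|_{q\text{-var}})$ on every interval.
\item The equation $\dd z=\sigma(z)\dd\mathbf w$ generates a flow of diffeomorphisms $\psi_{u,t}$. The maps $\psi$ and $(D\psi)^{-1}$ are Lipschitz in $(z,\mathbf w)$ on bounded sets. Uniformly in $z$, $|\psi_{u,t}(z)-z|+|D\psi_{u,t}(z)^{-1}-\mathrm{Id}|\leq C\|\mathbf w\|_{p\text{-var};[u,t]}$ when the latter norm is at most $1$.
\end{itemize}
Rough paths are compared here in the inhomogeneous $p$-variation metric. The first item is also true under (A).

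In both cases, as in \cite{RS}, the solution after time $u$ is given by
\begin{equation}\label{flow}
Y_t=\psi_{u,t}(X_t),\qquad\dot X_t=D\psi_{u,t}(X_t)^{-1}b(Y_t),\qquad X_u=Y_u .
\end{equation}
We denote by $\Phi(y,w)$ the solution on $[0,1]$ started at $y$ and driven by $w\in\Omega_0$. Thus $Y^k=\Phi(Y_{k-1},\xi_k)$.

We measure the noise on an integer window $[i,j]$ by three quantities $\Theta_{i,j}$, $\bar\Theta_{i,j}$ and $D_{i,j}$. Under (A), each of them is the oscillation of the path on $[i,j]$. Under (M), fix $\delta_*>0$ such that the above bound on the flow is at most $\alpha/4$ when $\|\mathbf w\|_{p\text{-var};[u,t]}\leq\delta_*$. Let $N(w)$ be the least number of intervals with this property in a partition of $[0,1]$. Following \cite{CLL}, the superadditivity of $\|\mathbf w\|^p_{p\text{-var}}+\|h\|^q_{q\text{-var}}$ gives $N(w+h)\leq C_*(1+\mathcal N(w)^p+\|h\|_\HH^q)$. We set
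$$\Theta_{i,j}(\xi)=\sum_{i<k\leq j}N(\xi_k),\quad\bar\Theta_{i,j}(\xi)=C_*\sum_{i<k\leq j}(1+\mathcal N(\xi_k)^p),\quad D_{i,j}(h)=C_*\sum_{i<k\leq j}\|h_k\|_\HH^q .$$
A negative index $i$ is read as $0$. In both cases, these quantities increase with the window, and
\begin{equation}\label{split}
\Theta_{i,j}(\xi+h)\leq\bar\Theta_{i,j}(\xi)+D_{i,j}(h).
\end{equation}

\subsection{A pathwise estimate}

\begin{lem}\label{l:step}
There is $C_0\geq1$ such that the following holds whenever $\rho\geq C_0(1+\Theta_{i,j}(\xi))$.
\begin{itemize}
\item[(i)] If $|Y_i|\leq\rho/2$, then $|Y|\leq\rho$ on $[i,j]$.
\item[(ii)] If $|Y_i|\leq2\rho$ and $j-i\geq C_0\rho^{1-\kappa}$, then $\|Y^j\|\leq\rho$.
\end{itemize}
\end{lem}

\begin{proof}
Define $X$ by \eqref{flow} with $u=i$. Under (M), restart $X$ at each point of the partitions which define the $N(\xi_k)$. Both $|X-Y|$ and the total size of the jumps of $X$ are at most $C\Theta_{i,j}$. Between jumps, $\dot X=(\mathrm{Id}+\mathcal E)b(Y)$ with $|\mathcal E|\leq\alpha/4$.

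For $C_0$ large, we have $C\Theta_{i,j}\leq\alpha\rho/32$ and $\rho\geq16R_0$. If $|X|\geq\rho/8$, then $|X-Y|\leq\alpha|X|/4$ and $|Y|\geq|X|/2\geq R_0$. In that case \eqref{conf} gives
$$\langle X,\dot X\rangle\leq\langle Y,b(Y)\rangle+\tfrac\alpha2|X||b(Y)|\leq-\alpha|Y|^{1+\kappa},\qquad\text{hence}\qquad\tfrac{\dd}{\dd t}|X|\leq-\tfrac\alpha2|Y|^\kappa .$$
It follows that $|Y_t|\leq\max(|X_u|,\rho/8)+\rho/4$ for $i\leq u\leq t\leq j$, which proves (i).

In (ii), we have $|Y|\in[\rho/4,3\rho]$ as long as $|X|\geq\rho/2$. So $|X|$ decreases at rate at least $\rho^\kappa/C$ between jumps, and reaches $[0,\rho/2]$ within a time $C\rho^{1-\kappa}$. From then on, $|Y|\leq\rho$.
\end{proof}

In particular, solutions do not explode. Moreover, \eqref{flow} and Gronwall's lemma give the following.
\begin{itemize}
\item[(S)] On sets where $|y|$, $\mathcal N(w)$ and $\|h\|_\HH$ are bounded, $\Phi(y,w+h)$ is bounded and Lipschitz in $h$, and it tends uniformly to $\Phi(y,h)$ as $\mathcal N(w)\to0$.
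\end{itemize}

\begin{lem}\label{l:back}
There are $\delta_0,\rho_0>0$ with the following property. Suppose that $Y$ is driven by $\xi$ on $[k,j]$, where $k<j$, and that $\|Y^j\|>\rho\geq\rho_0$. Then, for some integer $L\geq\rho^{1-\kappa}$,
\begin{equation}\label{back}
\Theta_{(j-L)\vee k,\,j}(\xi)+|Y_k|\one_{\{L\geq j-k\}}>4\delta_0\rho^\beta L^s .
\end{equation}
\end{lem}

\begin{proof}
Take $\rho_0=2C_0$. Let $L_{-1}=0$ and $L_l=L_{l-1}+\lceil C_0(2^l\rho)^{1-\kappa}\rceil$, and let $l_*$ be the first $l$ with $L_l\geq j-k$.

Suppose that, for every $l\leq l_*$, the left side of \eqref{back} at $L=L_l$ is at most $2^l\rho/(2C_0)$. By Lemma \ref{l:step} (i), $|Y|\leq2^{l_*}\rho$ on $[k,j]$. Apply Lemma \ref{l:step} (ii) at level $2^l\rho$ on $[j-L_l,j-L_{l-1}]$, for $l=l_*-1,\dots,0$. We obtain $\|Y^j\|\leq\rho$, a contradiction.

Hence the left side exceeds $2^l\rho/(2C_0)$ for some $l$. As $1-\kappa\leq1/s$, we have $L_l\leq C\rho^{1-\kappa}2^{l/s}$, that is, $2^l\rho\geq\rho^\beta L_l^s/C$.
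\end{proof}

\subsection{Large values of the noise}

Given an integer $R\geq\rho_0$, we say that a pair of integers $(\rho,L)$ is \emph{large at $j$} for $\xi$ if
$$\rho\geq R,\qquad L\geq\rho^{1-\kappa},\qquad\bar\Theta_{j-L,j}(\xi)>\delta_0\rho^\beta L^s .$$
Let $Q_j(\xi)$ be the supremum of $\rho L$ over these pairs, with $Q_j=0$ if there is none.

\begin{lem}\label{l:Q}
One can choose $R$ such that, when $\xi$ is a fBm, $\PP(Q_j>0)\leq1/4$ and all the moments of $Q_j$ are bounded, uniformly in $j$ and $n$.
\end{lem}

\begin{proof}
By a union bound, it suffices to show that, for $\rho$ above a fixed threshold and for every $m$, the pair $(\rho,L)$ is large with probability at most $C_m(\rho L)^{-m}$.

Under (A), $\|\bar\Theta_{j-L,j}\|_{L^m}\leq C_mL^H$ by self-similarity. Since $s>H$ and $L\geq\rho^{1-\kappa}$, and since $\beta=1$ when $\kappa=1$, the ratio $\rho^\beta L^{s-H}$ is at least a fixed positive power of $\rho L$. Markov's inequality concludes.

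Under (M), $\beta=\kappa>0$, and $\bar\Theta_{j-L,j}$ is a sum of at most $L$ identically distributed terms with all their moments. Minkowski's and Markov's inequalities bound the probability by $C_m\rho^{-m}$. Suppose now that $\delta_0\rho^\kappa$ exceeds the common mean by $1$. Truncating the terms at $L^\varepsilon$ and using \eqref{bd}, we also get the bound $C_mL^{-m}$. We take the geometric mean of the two bounds.
\end{proof}

We fix such an $R$. The Cameron--Martin part of \eqref{split} is controlled by the maximal function
$$h_j^*:=\max_{0\leq i<j\leq i'\leq n}\Big(\frac{D_{i,i'}(h)}{(i'-i)^s}\Big)^{1/q}.$$
The following estimate is proved in Appendix \ref{a:max}.

\begin{lem}\label{l:max}
For all $h\in\HH_n$ and $c\in\R_+^n$, we have $\sum_jc_jh_j^*\leq C\|c\|_H\|h\|_{\HH_n}$.
\end{lem}

\section{Regeneration}\label{s:reg}

We only modify the noise by bridges, so we have to steer the solution while the total increment of the control is prescribed. The drift makes this possible. Fix $R'$ with $\PP(|B_1|>R'-1)\leq1/16$, and let
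$$\mathcal P=\{(y,y',z)\in(\R^d)^3:\ |y|\leq R,\ |y'|\leq2,\ |z|\leq R'\}.$$

\subsection{Control by bridges}

Let $\mathfrak b=-\sigma^{-1}b$. By Brouwer's theorem, $b+\sigma u$ has a zero as soon as it points inwards on some sphere. Under (M), this shows that $\mathfrak b$ is onto. Under (A), it shows that the range of $\mathfrak b$ contains a ball centered at $0$.

\emph{Under (A), we may assume that this ball is as large as we wish, without changing $R$.} Indeed, for an integer $T_0$, the process $T_0^{-H}Y_{T_0t}$ solves \eqref{sde} with the same $\sigma$ and the drift $T_0^{1-H}b(T_0^H\,\cdot)$. This drift satisfies \eqref{conf} with the same $\alpha,\kappa,R_0$, because $(1-\kappa)H\leq1$. Its range is dilated by $T_0^{1-H}$. Finally, Proposition \ref{p:main} for the rescaled process implies it for $Y$, since summing $c$ over groups of $T_0$ consecutive indices multiplies $\|c\|_H$ by at most a constant.

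\begin{lem}\label{l:control}
There are a finite-dimensional space $\mathcal V_0$ of smooth bridges and a Lipschitz map $v:\mathcal P\to\mathcal V_0$ such that $|\Phi_1(y,z\ell+v(y,y',z))-y'|\leq1/2$ on $\mathcal P$.
\end{lem}

\begin{proof}
A Lipschitz path $\varphi$ solves the equation driven by $h^\varphi_t=\int_0^t\sigma(\varphi)^{-1}\dd\varphi+\int_0^t\mathfrak b(\varphi_u)\dd u$. Let $J(y,y')$ be the integral of $\sigma^{-1}$ along the broken line $y\to0\to y'$. Let $J_0$ bound it on $\mathcal P$, and put $K_0=4d(R'+J_0+1)$. This number does not depend on $b$. So, by the above, there are points $y_i^\pm$ with $\mathfrak b(y_i^\pm)=\pm K_0\mathbf e_i$, where $(\mathbf e_i)$ is the canonical basis.

Let $\varphi$ go from $y$ to $0$. For each of the $2d$ points $y_i^\pm$, let it go there, wait for a time $t_i^\pm$, and come back to $0$. Let it finally go to $y'$. Each of the $4d+2$ moves is linear and takes a time $\delta$, and
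$$t_i^\pm=\frac{1-(4d+2)\delta}{2d}\pm\frac{\chi_i}{2K_0},\qquad|\chi|\leq R'+J_0+1 .$$
These times are positive if $\delta$ is small. The integrals of $\sigma^{-1}$ along the round trips cancel, so $h_1^\varphi=\chi+J(y,y')+O(\delta)$. The last term is continuous in $(y,y')$ and does not depend on $\chi$. For small $\delta$, we can therefore choose $\chi$ continuously on $\mathcal P$ so that $h_1^\varphi=z$.

Then $h^\varphi-z\ell$ vanishes at $0$ and $1$, and it is a continuous function from the compact set $\mathcal P$ to $W^{1,1}$. Using a Lipschitz partition of unity, we approximate it uniformly by combinations of finitely many smooth bridges. This suffices, because the solution of a controlled ordinary equation is continuous in the starting point and in the control, for the $W^{1,1}$ norm.
\end{proof}

\subsection{Minorization and splitting}

The passage from controllability to a minorization through a degree argument is in the spirit of \cite{AKSS}. Let $\mathbb B$ be the unit ball of $\R^d$, and let $\mathfrak m_M$ be the law $\mathfrak m$ conditioned on $\|v\|_\HH\leq M$.

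\begin{propo}\label{p:minor}
One can choose $\mathcal V$ in Proposition \ref{p:noise}, a Borel set $\mathcal G\subset\Omega_0$ and constants $M,K>0$, $\eta\in(0,1)$, all independent of $n$, such that $\PP(e_k\in\mathcal G,\|g_k\|_\HH\leq M)\geq3/4$ and, for all $|y|\leq R$ and $e\in\mathcal G$:
\begin{itemize}
\item[(i)] $\|\Phi(y,e+v)\|\leq K$ for all $v\in\mathcal V$ with $\|v\|_\HH\leq M$;
\item[(ii)] under $\mathfrak m_M(\dd v)$, the law of $\Phi_1(y,e+v)$ is at least $\eta$ times the uniform law on $\mathbb B$.
\end{itemize}
\end{propo}

\begin{proof}
By (S) and Lemma \ref{l:control}, there is $\delta>0$ such that, for all $w$ in $O:=\{w\in\Omega_0:\mathcal N(w)\leq\delta\}$ and all $\|v'\|_\HH\leq\delta$, we have $|w(1)|\leq1$ and
\begin{equation}\label{near}
|\Phi_1(y,w+z\ell+v(y,y',z)+v')-y'|\leq1\quad\text{on }\mathcal P .
\end{equation}
Since $\gamma(O)>0$, (G3) provides finitely many $h^{(i)}\in\HH$ with $\gamma(\bigcup_i(O+h^{(i)}))\geq15/16$. Discard those with $|h^{(i)}(1)|>R'$. By the choice of $R'$, the remaining union $\mathcal G_0$ has measure at least $7/8$.

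Let $\mathcal V$ be spanned by $\mathcal V_0$ and the bridges $h^{(i)}-h^{(i)}(1)\ell$. Choose $M_0$ with $\PP(\|g_k\|_\HH>M_0)\leq1/8$, and set
$$\mathcal G=\{e\in\Omega_0:\ \mathfrak m(\{v:\|v\|_\HH\leq M_0,\ e+v\in\mathcal G_0\})>0\}.$$
Almost surely, $\xi_k\in\mathcal G_0$ and $\|g_k\|_\HH\leq M_0$ imply $e_k\in\mathcal G$. This gives the bound $3/4$ for any $M\geq M_0$. Each $e\in\mathcal G$ can be written $w+z\ell+v_0$, with $w\in O$, $|z|\leq R'$ and $v_0$ in a fixed ball of $\mathcal V$. So (i) follows from (S), whatever $M$ is.

For (ii), take $y'$ uniform on $2\mathbb B$ and, independently, $v'$ uniform on the ball of radius $\delta$ of $\mathcal V$. Put $\tilde v=-v_0+v(y,y',z)+v'$. Its density on $\mathcal V$ and its norm are bounded, uniformly in $(y,e)$. Hence its law is at most $C\mathfrak m_M$ for some fixed $M\geq M_0$.

Given $v'$, the map $\Psi:y'\mapsto\Phi_1(y,e+\tilde v)$ is $C$-Lipschitz by (S). By \eqref{near} and Brouwer's theorem applied to $y'\mapsto y_0+y'-\Psi(y')$, its image contains every $y_0\in\mathbb B$. Therefore $\mathrm{Leb}(S)\leq C^d\,\mathrm{Leb}(\Psi^{-1}(S))$ for every Borel set $S\subset\mathbb B$. Integrating in $v'$ gives (ii).
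\end{proof}

By (ii), a sample $v$ of $\mathfrak m_M$ can be produced in two steps. First draw the endpoint $\Phi_1(y,e+v)$ from a mixture which gives weight $\eta$ to the uniform law on $\mathbb B$. Then draw $v$ conditionally on the endpoint. By measurable disintegration and randomization \cite{Kal}, we get Borel maps $\zeta$ and $\Upsilon$ such that, for $|y|\leq R$ and $e\in\mathcal G$, the map $\zeta(y,e,\cdot)$ takes values in $\{\|v\|_\HH\leq M\}$, sends the uniform law on $[0,1]$ to $\mathfrak m_M$, and satisfies
$$\Phi_1(y,e+\zeta(y,e,u))=\Upsilon(u)\quad\text{for almost every }u\leq\eta .$$

We now define $Y=Y(\omega)$ recursively, from $Y_0=x$. Say that block $k$ is \emph{modified} if
$$|Y_{k-1}|\leq R,\qquad e_k\in\mathcal G,\qquad\|g_k\|_\HH\leq M,\qquad u_k\leq1/2 .$$
In that case, put $\tilde g_k=\zeta(Y_{k-1},e_k,2u_k)$. Otherwise, put $\tilde g_k=g_k$. Then set $Y^k=\Phi(Y_{k-1},e_k+\tilde g_k)$.

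Given $e$ and $(g_i,u_i)_{i<k}$, the variable $\tilde g_k$ has law $\mathfrak m$. Hence $e+\tilde g$ is a fBm, and \emph{$Y(\omega)$ has the law of the solution of \eqref{sde}}. Moreover, $\mu$-almost surely,
\begin{equation}\label{regen}
|Y_{k-1}|\leq R,\quad e_k\in\mathcal G,\quad\|g_k\|_\HH\leq M,\quad u_k\leq\eta/2\quad\Longrightarrow\quad Y_k=\Upsilon(2u_k).
\end{equation}
We keep the notation $\xi=e+g$ for the unmodified noise.

\begin{lem}\label{l:alt}
There is an integer $K_1$ such that, if $\|Y^j(\omega)\|>\rho$ for some integer $\rho\geq R$, one of the following holds:
\begin{itemize}
\item[(a)] $\Theta_{j-L,j}(\xi)>2\delta_0\rho^\beta L^s$ for some integer $L\geq\rho^{1-\kappa}$;
\item[(b)] $\rho\leq K_1$, and either $j\leq K_1$ or $u_l\leq1/2$ for some $l\in[j-K_1,j]$.
\end{itemize}
\end{lem}

\begin{proof}
Let $k\leq j$ be the last modified block, with $k=0$ if there is none. If $k=j$, then $\rho<K$ and (b) holds. Otherwise, $|Y_k|\leq K\vee|x|$ and $Y$ is driven by $\xi$ on $[k,j]$. If (a) fails, Lemma \ref{l:back} gives $L\geq j-k$ with $2\delta_0\rho^\beta L^s<K\vee|x|$. Since $\rho^\beta L^s\geq\max(\rho,L^s)$, both $\rho$ and $j-k$ are bounded.
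\end{proof}

\section{Proof of Proposition \ref{p:main}}\label{s:proof}

Let $\nu$ have a bounded density with respect to $\mu$, and let $\mathbf h=\Ent(\nu|\mu)$. Take $\omega\sim\mu$ and $\omega'\sim\nu$, coupled with size $a$ as in Proposition \ref{p:noise}. Write $Y,\xi$ and $Y',\xi'$ for the corresponding objects. Property \eqref{regen} holds almost surely for both, since $\nu\ll\mu$.

By (G2), we can write $\xi'=\xi''+h$, where $\xi''$ is a fBm and $\E\|h\|_{\HH_n}^2\leq2\mathbf h$. We take $(\xi'',h)$ conditionally independent of $\omega$ given $\omega'$.

\subsection{Duration of a disagreement}

Fix $m_0$ such that $K_1+4\leq m^\varepsilon\leq m/8$ for all $m\geq m_0$. Let $m_0\leq m<j$. An integer $i\in(j-m/2,j)$ is called \emph{$m$-good} for $\omega$ if:
\begin{itemize}
\item $e_i\in\mathcal G$, $\|g_i\|_\HH\leq M$ and $u_i\leq\eta/2$;
\item $u_l>1/2$ for all $l\in[i-1-K_1,i-1]$;
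\item no pair $(R,L)$ with $L\leq m^\varepsilon$ is large at $i-1$ for $\xi$.
\end{itemize}
This event depends only on the $\omega_l$ with $i-1-m^\varepsilon<l\leq i$. By Lemma \ref{l:Q}, Proposition \ref{p:minor} and the independence of $u$, its probability is at least $\eta2^{-K_1-3}$. Applying \eqref{bd} to the number of $m$-good integers, we see that there is none with probability at most $2\exp(-m^{2\varepsilon}/C)$.

Let $T_j(\omega)$ be the largest $m\in[m_0,j)$ without an $m$-good integer, with $T_j=m_0$ if there is no such $m$. Let $U_j(\xi)$ be the maximum of $Q_j(\xi)$ and of all $m<j$ such that $Q_i(\xi)>m^\varepsilon$ for some $i\in[j-m,j]$. By the above and Lemma \ref{l:Q}, all the moments of $T_j$ and $U_j$ are bounded, uniformly in $j$ and $n$. Set
$$W_j:=T_j(\omega)+U_j(\xi)+U_j(\xi'').$$

\begin{lem}\label{l:key}
Let $\delta_1=(\delta_0/4)^{1/q}$. Almost surely, for every $j$:
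\begin{itemize}
\item[(i)] $1+\|Y^j\|^r+\|Y'^j\|^r\leq C(W_j+h_j^*)$;
\item[(ii)] if $Y^j\neq Y'^j$, then $h_j^*\geq\delta_1$, or $\omega_k\neq\omega'_k$ for some $k\in[j-W_j,j]$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $\|Y'^j\|>\rho$, with an integer $\rho>K_1\vee R$. Then Lemma \ref{l:alt} (a) holds for $\xi'$. By \eqref{split}, either $(\rho,L)$ is large at $j$ for $\xi''$, or $D_{j-L,j}(h)>\delta_0\rho^\beta L^s$. In the first case $\rho\leq Q_j(\xi'')$, and in the second $\rho^r\leq Ch_j^*$. In the same way, $\|Y^j\|\leq C(1+Q_j(\xi))$. We conclude since $r\leq1$.

(ii) Suppose that $h_j^*<\delta_1$ and that $\omega,\omega'$ agree on $[j-W_j,j]$. If they agree on $[1,j]$, then $Y^j=Y'^j$. Otherwise, let $j-m$ be the last index up to $j$ where they differ. Then $m>W_j$, so there is an $m$-good integer $i$ for $\omega$. It is also $m$-good for $\omega'$. Moreover, $Q_{i-1}(\xi)$ and $Q_{i-1}(\xi'')$ are at most $m^\varepsilon$. In particular, no pair $(R,L)$ at all is large at $i-1$ for $\xi$.

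Apply Lemma \ref{l:alt} to block $i-1$ with $\rho=R$. Alternative (b) is excluded for both solutions, and (a) is excluded for $Y$. So $|Y_{i-1}|\leq R$. Suppose that (a) holds for $Y'$, with some $L$.

If $L\leq m/4$, then $\xi$ and $\xi'$ coincide on the window $[i-1-L,i-1]$, so $(R,L)$ is large for $\xi$. This is impossible. If $L>m/4$, then $(R,L)$ is not large for $\xi''$, so $D_{i-1-L,i-1}(h)>\delta_0L^s$ by \eqref{split}. The window extended up to $j$ has length at most $4L$, whence $h_j^*\geq\delta_1$. This is impossible too.

Thus $|Y'_{i-1}|\leq R$, and \eqref{regen} gives $Y_i=Y'_i$. As $\omega$ and $\omega'$ agree on $(i,j]$, we obtain $Y^j=Y'^j$.
\end{proof}

\subsection{Conclusion}

Since $W_j\geq1$, Lemma \ref{l:key} gives
$$\one_{\{Y^j\neq Y'^j\}}\big(1+\|Y^j\|^r+\|Y'^j\|^r\big)\leq CW_jh_j^*+C\sum_{k\leq j}\frac{W_j^3\,\one_{\{\omega_k\neq\omega'_k\}}}{(1+j-k)^2}.$$
Now $W_j^3\leq C(T_j(\omega)^3+U_j(\xi)^3+U_j(\xi'')^3)$. We condition on $\omega$ for the first two terms. For the third, we condition on $\omega'$ and use the conditional independence. By the definition of the size and the Cauchy--Schwarz inequality, $\E[W_j^3\one_{\{\omega_k\neq\omega'_k\}}]\leq Ca_k$. Therefore
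$$\E[d_{c,r}(Y,Y')]\leq C\sum_jc_j\|h_j^*\|_{L^2}+C\sum_k\tilde c_ka_k,\qquad\tilde c_k:=\sum_{m\geq0}\frac{c_{k+m}}{(1+m)^2}.$$
The first sum is at most $C\|c\|_H\sqrt{\mathbf h}$, by Lemmas \ref{l:max} and \ref{l:dual} (ii). So is the second, by Proposition \ref{p:noise} and the bound $\|\tilde c\|_H\leq C\|c\|_H$.

Hence $G(\omega)=F(Y(\omega))$ satisfies $|\nu(G)-\mu(G)|\leq C\|c\|_H\sqrt{\Ent(\nu|\mu)}$. It is integrable because $\|Y^j\|\leq C(1+Q_j(\xi))$. Lemma \ref{l:dual} (i) gives \eqref{laplace}. \qed

\section{Optimality: proof of Theorem \ref{t:opt}}\label{s:opt}

\subsection{The variance}

Here $Y_k=\int_0^ke^{t-k}\dd B_t$. If $H>1/2$, the covariance kernel of the noise is positive, so $\mathrm{Cov}(Y_j,Y_k)\geq e^{-2}\Gamma(j-k)$. We take $F=\sum_kc_ky_k$. If $H\leq1/2$, then \eqref{lower} gives $\mathrm{Var}\,Y_k\geq1/C$. We take $F=\sum_k\pm c_ky_k$, whose variance averages to $\sum_kc_k^2\mathrm{Var}\,Y_k$ over all choices of signs. This proves (i).

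\subsection{Additive noise}

Let $r'\geq0$ satisfy $r'>1-(1-\kappa)\varsigma$. If $\kappa=1$, then $Y_1$ is Gaussian and $r'>1$, so $|Y_1|^{r'}$ is not sub-Gaussian.

Let now $\kappa<1$. Since $H<\varsigma$, we can pick $a>H$ with $a(1-\kappa)\geq1$ and $a(1-r')<\varsigma$. As $a>H$, there is $K'$ such that $|B_t|\leq K'(1+t^a)$ for all $t\geq0$, with probability at least $1/2$. The path $t^a$ is the fractional integral of order $H+\frac12$ of a multiple of $t^{a-H-1/2}$, so its squared norm in $\HH_n$ is at most $Cn^{2a-2H}$. By (G1), for fixed $\Lambda\geq K'\vee1$, the event
$$|B_t-\Lambda t^a|\leq K'(1+t^a)\quad\text{for all }t\leq n$$
has probability at least $\frac12\exp(-C\Lambda^2n^{2a-2H})$.

On this event, $|Y_t|\leq2\sup_{u\leq t}|B_u|\leq C\Lambda(1+t)^a$, because the drift points towards $0$. Recall that $a\kappa\leq a-1$. If $\kappa\geq0$, we deduce that $|\int_0^tb(Y_u)\dd u|\leq C\Lambda^\kappa t^a$ for $t\geq1$. If $\kappa<0$, then $|b(y)|\leq1\wedge|y|^\kappa$, so this integral is at most $Ct^a$ as long as $Y_u\geq u^a$ on $[1,t]$. In both cases, if $\Lambda$ is large, then $Y_t\geq t^a$ on $[1,n]$.

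The function $F=\sum_{k\leq n}\mathrm{sign}(y_k)|y_k|^{r'}$ is $1$-Lipschitz for $d_{\one,r'}$, and $F(Y)$ is centered by symmetry. On the above event, $F(Y)\geq n^{1+ar'}/C$. If $r'$ were admissible, we would get $n^{2+2ar'-(2H\vee1)}\leq Cn^{2a-2H}$ for all large $n$. This means $\varsigma\leq a(1-r')$, a contradiction. This proves (ii).

\subsection{Multiplicative noise}

Take $b(y)=(b_\kappa(y_1),b_\kappa(y_2))$ and $\sigma(y)=\mathrm{diag}(1,2+\sin(\delta y_1))$, with $\delta\in(0,1]$ small. Let $N\in2\pi\N^*$ and $h_t=(\sin Nt,1-\cos Nt)$. Let $Y'=(U,V)$ be the solution driven by $B+h$.

By \eqref{lower} and duality, a concatenation of $m$ copies of a fixed bridge has a norm at most $C\sqrt m$ in $\HH_m$. Self-similarity then gives $\|h\|_{\HH_n}\leq C\sqrt n\,N^\varsigma$ and $\|h_k\|_\HH^q\leq CN$. By \eqref{split} and Lemmas \ref{l:back} and \ref{l:Q},
\begin{equation}\label{upper}
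\sup_t\|Y'_t\|_{L^2}\leq CN^{1/\kappa}.
\end{equation}

The coordinate $U$ solves an equation of type (A), and $\sin Nt$ has oscillation $2$. By the same lemmas, $X_t=U_t-\sin Nt$ has moments bounded uniformly in $t$, $N$ and $\delta$. Hence $\E|X_t-X_u|\leq C|t-u|^H$ for $|t-u|\leq1$, and $\E[\cos(\delta X_u)]\geq1/2$ if $\delta$ is small. Over a period $[u,u+2\pi/N]$, the average of $\E[\sin(\delta U_t)]\sin Nt$ is thus
$$\E[\cos(\delta X_u)]\,\frac1{2\pi}\int_0^{2\pi}\sin(\delta\sin t)\sin t\,\dd t+O(N^{-H}),$$
which is at least $1/C$ for large $N$. Now
$$V_n=\int_0^nb_\kappa(V_t)\dd t+\int_0^n(2+\sin\delta U_t)\,\dd B_t^{(2)}+N\int_0^n(2+\sin\delta U_t)\sin Nt\,\dd t .$$
The middle term is integrable, since the other terms are. It changes sign with $B^{(2)}$, so it is centered. By \eqref{upper}, for $n$ large depending on $N$, we obtain $\frac1n\int_0^n\E|V_t|^\kappa\dd t\geq N/C$. Together with \eqref{upper}, the Paley--Zygmund inequality gives $\frac1n\int_0^n\E|V_t|^{r'}\dd t\geq N^{r'/\kappa}/C$ for every $r'>0$.

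Suppose that $r'$ is admissible, and take $F=\int_0^n|y_t|^{r'}\dd t$. By \eqref{laplace}, the variational formula and (G1),
$$\E[F(Y')]\leq\E[F(Y)]+C\sqrt n\,\|h\|_{\HH_n}\leq CnN^\varsigma .$$
Letting $N\to\infty$ gives $r'\leq\kappa\varsigma$, which proves (iii). \qed

\appendix
\section{Variance of Wiener integrals: proof of Lemma \ref{l:var}}\label{a:var}

We may assume $d=1$. The case $H=1/2$ is immediate. Recall that $\vv(\phi)=C_H\int|\hat\phi(z)|^2|z|^{1-2H}\dd z$. For $a\in(0,1/2)$, write $[f]_I^2=\iint_{I^2}(f(t)-f(t'))^2|t-t'|^{-1-2a}\dd t\,\dd t'$, so that $\|f\|_{H^a}^2\asymp\|f\|_{L^2}^2+[f]_\R^2$. Extension by zero is bounded in this range \cite[Chapter 1, Section 11]{LM}:
\begin{equation}\label{ext}
\|f_k\|_{H^a}^2\leq C\big(\|f\|_{L^2(J_k)}^2+[f]_{J_k}^2\big).
\end{equation}
If $t\in J_j$ and $t'\in J_k$ with $j\neq k$, then $(f(t)-f(t'))^2\leq2f_j(t)^2+2f_k(t')^2$. Hence $[f]_\R^2\leq2\sum_k[f_k]_\R^2$. It follows that $\|f\|_{H^a}^2\asymp\sum_k\|f_k\|_{H^a}^2$. By duality, the same equivalence holds in $H^{-a}$.

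$\rhd$ First case: $H<1/2$. With $a=\tau$, $\vv(\phi)$ is a multiple of $[\phi]_\R^2$, so the upper bound has just been shown. Since $\|\phi_k^\circ\|_{L^2}^2\leq[\phi]_{J_k}^2$, \eqref{ext} gives $\vv(\phi_k^\circ)\leq C[\phi]_{J_k}^2$, which we sum over $k$. For $I\in\mathcal D_l$ and $\tilde I=\bigcup_{k\in I}J_k$,
$$\sum_{k\in I}(m_k-\bar m_I)^2\leq A^{-l}\iint_{\tilde I^2}(\phi(t)-\phi(t'))^2\dd t\,\dd t' .$$
As $\sum_{l:A^l\geq|t-t'|}A^{-(1+2\tau)l}\leq C|t-t'|^{-1-2\tau}$, we obtain \eqref{lower}.

$\rhd$ Second case: $H>1/2$. Let $a=H-\frac12$, so that $\|\phi\|_{H^{-a}}^2\leq C\vv(\phi)$. Testing against smooth functions gives $|\hat\phi_k(z)|\leq C\|\phi_k\|_{H^{-a}}$ for $|z|\leq1$. Thus $m_k^2+\vv(\phi_k)\leq C\|\phi_k\|_{H^{-a}}^2$. The left side of \eqref{lower} is then at most $C\sum_k\|\phi_k\|_{H^{-a}}^2\leq C\vv(\phi)$.

For the upper bound, the frequencies $|z|\geq1$ contribute at most $C\|\phi\|_{H^{-a}}^2\leq C\sum_k\vv(\phi_k)$. Let $\chi$ be a smooth probability density supported in $[0,1]$. Then $|\hat\chi|\geq\cos(1/2)$ on $[-1,1]$, so the other frequencies contribute at most $C\vv(\phi*\chi)$. Finally, $|\phi*\chi|\leq C\sum_k\vv(\phi_k)^{1/2}\one_{J_k\cup J_{k+1}}$, and the covariance kernel $|t-t'|^{2H-2}$ is positive. Hence $\vv(\phi*\chi)\leq C\|(\vv(\phi_k)^{1/2})_k\|_H^2$. \qed

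\section{The maximal function: proof of Lemma \ref{l:max}}\label{a:max}

Let $\mathcal M$ be the uncentered Hardy--Littlewood operator, on $\mathbb Z$ or $\R$. It is bounded on $L^m$ for $m>1$.

$\rhd$ First case: $H=1/2$, or $H<1/2$ under (M). Then $s=1$, $q<2$ and $h^*\leq C(\mathcal M(\|h_\cdot\|_\HH^q))^{1/q}$. So $\sum_j(h_j^*)^2\leq C\sum_k\|h_k\|_\HH^2\leq C\|h\|_{\HH_n}^2$ by \eqref{cm}.

$\rhd$ Second case: $H>1/2$. Then $s=q=1$, and there are intervals $I_j\ni j$ such that $h_j^*\leq C|I_j|^{-1}\sum_{k\in I_j}\|h_k\|_\HH$. By \eqref{cm}, $\sum_jc_jh_j^*\leq C\|c'\|_H\|h\|_{\HH_n}$, where $c'=\sum_jc_j|I_j|^{-1}\one_{I_j}$. Since $-1<2H-2<0$, the average of $\Gamma(\cdot-k)$ on an interval containing $j$ is at most $C\Gamma(j-k)$. Using this in both variables gives $\|c'\|_H\leq C\|c\|_H$.

$\rhd$ Third case: $H<1/2$ under (A). By the Mandelbrot--Van Ness representation, there is $f\in L^2(\R)$ with $\|f\|_{L^2}\leq C\|h\|_{\HH_n}$ such that
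$$h_t-h_{t'}=\int\big((t-u)_+^{H-1/2}-(t'-u)_+^{H-1/2}\big)f(u)\,\dd u .$$
Fix $m\in(1/\varsigma,2)$, and let $t,t'$ lie in an interval $I$. On the tripled interval $3I$, we use H\"older's inequality with exponent $m$ for $f$. Outside it, the kernel is at most $C|I|\,\mathrm{dist}(u,I)^{H-3/2}$. Both parts are bounded by $C|I|^\varsigma\inf_I(\mathcal M|f|^m)^{1/m}$. Hence $h_j^*\leq C\inf_{J_j}(\mathcal M|f|^m)^{1/m}$, and $\sum_j(h_j^*)^2\leq C\|f\|_{L^2}^2$. \qed

\begin{thebibliography}{99}\small
\bibitem{AKSS} A.~Agrachev, S.~Kuksin, A.~Sarychev, A.~Shirikyan. On finite-dimensional projections of distributions for solutions of randomly forced 2D Navier--Stokes equations. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 43, 2007.
\bibitem{ANPS} C.~Amorino, E.~Nualart, F.~Panloup, J.~Sieber. Fast convergence rates for estimating the stationary density in SDEs driven by a fractional Brownian motion with semi-contractive drift. arXiv:2408.15904.
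\bibitem{BKPV} K.~Bertin, N.~Klutchnikoff, F.~Panloup, M.~Varvenne. Adaptive estimation of the stationary density of a stochastic differential equation driven by a fractional Brownian motion. arXiv:2003.05167.
\bibitem{BG} S.~Bobkov, F.~G\"otze. Exponential integrability and transportation cost related to logarithmic Sobolev inequalities. \emph{J. Funct. Anal.} 163, 1999.
\bibitem{BGW} H.~Boedihardjo, X.~Geng, S.~Wang. Optimal tail estimates for differential equations driven by fractional Brownian motion. arXiv:2610.06152.
\bibitem{Bog} V.~Bogachev. \emph{Gaussian Measures}. AMS, 1998.
\bibitem{CLL} T.~Cass, C.~Litterer, T.~Lyons. Integrability and tail estimates for Gaussian rough differential equations. \emph{Ann. Probab.} 41, 2013.
\bibitem{CGT} J.-R.~Chazottes, S.~Gallo, D.~Takahashi. Finitary coding and Gaussian concentration for random fields. arXiv:2602.14618.
\bibitem{DG} J.~Dedecker, S.~Gou\"ezel. Subgaussian concentration inequalities for geometrically ergodic Markov chains. \emph{Electron. Commun. Probab.} 20, 2015.
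\bibitem{DPT} A.~Deya, F.~Panloup, S.~Tindel. Rate of convergence to equilibrium of fractional driven stochastic differential equations with rough multiplicative noise. \emph{Ann. Probab.} 47, 2019.
\bibitem{DGW} H.~Djellout, A.~Guillin, L.~Wu. Transportation cost-information inequalities and applications to random dynamical systems and diffusions. \emph{Ann. Probab.} 32, 2004.
\bibitem{FU} D.~Feyel, A.~S.~\"Ust\"unel. Monge--Kantorovitch measure transportation and Monge--Amp\`ere equation on Wiener space. \emph{Probab. Theory Related Fields} 128, 2004.
\bibitem{FGGR} P.~Friz, B.~Gess, A.~Gulisashvili, S.~Riedel. The Jain--Monrad criterion for rough paths and applications to random Fourier series and non-Markovian H\"ormander theory. \emph{Ann. Probab.} 44, 2016.
\bibitem{FV} P.~Friz, N.~Victoir. \emph{Multidimensional Stochastic Processes as Rough Paths}. Cambridge University Press, 2010.
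\bibitem{Hai} M.~Hairer. Ergodicity of stochastic differential equations driven by fractional Brownian motion. \emph{Ann. Probab.} 33, 2005.
\bibitem{Kal} O.~Kallenberg. \emph{Foundations of Modern Probability}. Springer, 2002.
\bibitem{LM} J.-L.~Lions, E.~Magenes. \emph{Non-Homogeneous Boundary Value Problems and Applications I}. Springer, 1972.
\bibitem{Lyo} T.~Lyons. A simple criterion for transience of a reversible Markov chain. \emph{Ann. Probab.} 11, 1983.
\bibitem{Mar} K.~Marton. A measure concentration inequality for contracting Markov chains. \emph{Geom. Funct. Anal.} 6, 1996.
\bibitem{Num} E.~Nummelin. A splitting technique for Harris recurrent Markov chains. \emph{Z. Wahrsch. Verw. Gebiete} 43, 1978.
\bibitem{Rie} S.~Riedel. Transportation-cost inequalities for diffusions driven by Gaussian processes. \emph{Electron. J. Probab.} 22, 2017.
\bibitem{RS} S.~Riedel, M.~Scheutzow. Rough differential equations with unbounded drift term. \emph{J. Differential Equations} 262, 2017.
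\bibitem{Sam} P.-M.~Samson. Concentration of measure inequalities for Markov chains and $\Phi$-mixing processes. \emph{Ann. Probab.} 28, 2000.
\bibitem{Sau} B.~Saussereau. Transportation inequalities for stochastic differential equations driven by a fractional Brownian motion. \emph{Bernoulli} 18, 2012.
\bibitem{Tal} M.~Talagrand. Transportation cost for Gaussian and other product measures. \emph{Geom. Funct. Anal.} 6, 1996.
\bibitem{Var} M.~Varvenne. Concentration inequalities for stochastic differential equations with additive fractional noise. \emph{Electron. J. Probab.} 24, 2019. arXiv:1901.03502.
\end{thebibliography}

\end{document}
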